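\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\mk}{mk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\ipk}{ipk}
\DeclareMathOperator{\ilpk}{ilpk}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Real-rootedness from the cluster method in the
Malvenuto--Reutenauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
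Zhuang's lifting of the Goulden--Jackson cluster method counts permutations
by consecutive patterns together with inverse descents, inverse peaks, or
inverse left peaks. We give an analytic form of this method and use it to
locate the zeros of the resulting polynomials. For large $m$, we prove that
the inverse descent polynomial of the permutations of any length avoiding any
set of at most $(1-\eps)2^m/m$ patterns of length $m$ is real-rooted, and
that this fails when $1-\eps$ is replaced by $1+\eps$. The sharp thresholds
for inverse peaks and inverse left peaks are $4^m/(8m)$ and $3^m/(4m)$. We
also prove real-rootedness for every monotone or transpositional pattern when
the permutations are long enough. It follows that Zhuang's real-rootedness
conjecture has at most finitely many exceptions, and that the asymptotic
normality it predicts holds in every case.
\end{abstract}

\noindent{\small\textbf{Keywords:} consecutive patterns, inverse statistics,
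cluster method, Malvenuto--Reutenauer algebra, real-rooted polynomials,
unavoidable sets}

\tableofcontents

\section{Introduction}

We write $\Sn_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, in
one-line notation. The \emph{standardization} of a sequence of distinct
integers is the permutation whose letters have the same relative order, so
that $\std(5927)=2413$. An \emph{occurrence} of the (consecutive) pattern
$\sigma\in\Sn_m$ in $\pi$ is a block of $m$ adjacent letters of $\pi$ with
standardization $\sigma$. For example, $2516374$ has two occurrences of
$132$, namely $163$ and $374$. Given a set $\Gamma$ of patterns, let
$\occ_\Gamma(\pi)$ count the occurrences in $\pi$ of members of $\Gamma$, and
let $\Sn_n(\Gamma)$ consist of the $\pi\in\Sn_n$ with $\occ_\Gamma(\pi)=0$.
We say that these permutations \emph{avoid} $\Gamma$.

Elizalde and Noy \cite{EN03,EN12} began the systematic study of consecutive
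patterns and brought to it the cluster method of Goulden and Jackson
\cite{GJ}. Zhuang \cite{Z} lifted the method to the Malvenuto--Reutenauer
algebra, which makes it possible to track statistics of $\pi^{-1}$ together
with patterns in $\pi$. Elizalde, Troyka, and Zhuang \cite{ETZ} applied the
lifting to further families of patterns.

Zhuang's theorem holds for every $\Gamma$, but it is an identity of formal
series, and it does not describe the shape of the distributions that it
computes. In this paper we turn it into analytic estimates which are uniform
in $\Gamma$ and $n$. For long patterns, these estimates determine
asymptotically how many patterns can be forbidden before the distributions
stop being real-rooted.

\subsection{Permutation statistics}

An index $i$ is a \emph{descent} of $\pi$ if $\pi_i>\pi_{i+1}$, and a
\emph{peak} if $\pi_{i-1}<\pi_i>\pi_{i+1}$. The \emph{left peaks} of $\pi$
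are the peaks of $0\pi$. Let $\ides(\pi)$, $\ipk(\pi)$, and $\ilpk(\pi)$ be
the numbers of descents, peaks, and left peaks of $\pi^{-1}$. Throughout,
$\st$ is one of these three statistics, and
\[
Q_{\Gamma,n}(s,t)=\sum_{\pi\in\Sn_n}s^{\occ_\Gamma(\pi)}t^{\st(\pi)}.
\]
Up to a factor of $t$, these are the polynomials $A^{\ides}_{\Gamma,n}$,
$P^{\ipk}_{\Gamma,n}$, and $P^{\ilpk}_{\Gamma,n}$ of \cite{Z}. Setting $s=0$
gives the distribution of $\st$ over $\Sn_n(\Gamma)$. When $\Gamma=\{\sigma\}$
we drop the braces.

The \emph{monotone} patterns are $12\cdots m$ and $m\cdots21$ for $m\ge3$.
The \emph{transpositional} patterns are obtained from $12\cdots m$ by
exchanging $a$ and $a+1$, where $m\ge5$ and $2\le a\le m-2$.

\begin{conjecture}[{\cite[Conjecture 6.1]{Z}}]\label{conj}
If $\sigma$ is monotone or transpositional, then $Q_{\sigma,n}(0,t)$ is
real-rooted for each of the three statistics and all $n\ge2$.
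\end{conjecture}

For long patterns much more is true. Put
\begin{equation}\label{e-theta}
\Theta_m=\frac{2^m}{m}\ \text{ for }\ides,\qquad
\Theta_m=\frac{4^m}{8m}\ \text{ for }\ipk,\qquad
\Theta_m=\frac{3^m}{4m}\ \text{ for }\ilpk.
\end{equation}
Our main result, Theorem \ref{t-main}, says that if $m$ is large, then
$Q_{\Gamma,n}(s,t)$ is real-rooted for \emph{every} set $\Gamma\subseteq\Sn_m$
of at most $(1-\eps)\Theta_m$ patterns, \emph{every} $n$, and every
$s\in[0,1]$. It also says that $1-\eps$ cannot be replaced by $1+\eps$.
Theorems \ref{t-mono} and \ref{t-trans} treat each pattern in Conjecture
\ref{conj}, however short, for large $n$. Together these results prove the
conjecture for all but finitely many pairs $(\sigma,n)$. We do not determine
the remaining finite set, so we do not prove the conjecture in full.

To our knowledge, Conjecture \ref{conj} had not been proved for infinitely
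many $n$ for any pattern. The closest results concern other families. The
zig-zag Eulerian polynomials were shown to be real-rooted by Alexandersson
\cite[Theorem 7.1]{A}, who confines the roots of an auxiliary polynomial to a
disk and applies differential operators, and by Torres \cite{T}, who treats
different parts of the zero set separately and finds the extreme zeros from
the eigenvalues of a transfer matrix. Our division of the zeros into two
ranges is in the same spirit as that of Torres, and our test points come from
the classical asymptotics for the zeros of Eulerian polynomials \cite{So}.
Tang and Yan \cite{TY} proved real-rootedness for $\ides$ over permutations
with prescribed peak values and valley values.

\subsection{Outline}

Section 2 expresses our polynomials through words over signed alphabets and
reduces real-rootedness to finding sign changes. Section 3 contains the
analytic cluster method, the proof of the main result, and a criterion for a
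fixed pattern. We verify this criterion for monotone patterns in Section 4
and for transpositional patterns in Section 5. Section 6 draws the
consequences for Conjecture \ref{conj} and for limit laws.

\section{Preliminaries}

\subsection{Signed alphabets}

A \emph{signed alphabet} is a finite totally ordered set in which each letter
has a sign. We standardize a word by regarding repeated copies of a positive
letter as increasing from left to right, and those of a negative letter as
decreasing. The standardization of a word determines those of its factors. We
say that a word avoids $\Gamma$ if its standardization does.

Each statistic comes with alphabets $\cA_1,\cA_2,\dots$ and with constants
$\alpha$, $b$, $B$:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\st$ & signs of $\cA_j$ in increasing order & $N_j=|\cA_j|$ & $\alpha$ & $b$ & $B$\\\hline
$\ides$ & $+,+,\dots,+$ & $j$ & $0$ & $1$ & $1$\\
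$\ipk$ & $-,+,\dots,-,+$ & $2j$ & $0$ & $2$ & $8$\\
$\ilpk$ & $+,-,+,\dots,-,+$ & $2j-1$ & $1/2$ & $2$ & $4$
\end{tabular}
\end{center}
Put $\kappa_j=j-\alpha=N_j/b$, and note that $\Theta_m=N_2^m/(Bm)$.

For $\pi\in\Sn_n$ with $n\ge1$, let $\Omega_\pi(j)$ be the number of words
over $\cA_j$ with standardization $\pi$. Such words correspond to the
ordinary, enriched, or left enriched $P$-partitions of $\pi^{-1}$. By
\cite[Section 3.15]{St}, \cite[Section 4]{Ste}, and \cite[Section 4]{P07},
with $u=4t/(1+t)^2$,
\begin{equation}\label{e-order}
(1-t)^{n+1}\sum_{j\ge1}\Omega_\pi(j)t^j=
\begin{cases}
t^{\ides(\pi)+1}&\text{for }\ides,\\
\tfrac12(1+t)^{n+1}u^{\ipk(\pi)+1}&\text{for }\ipk,\\
t(1+t)^nu^{\ilpk(\pi)}&\text{for }\ilpk.
\end{cases}
\end{equation}
Thus $\Omega_\pi(1)>0$ if and only if $\st(\pi)=0$. We call these
permutations \emph{low}, and there are at most $N_1^n$ of them. Also,
$\Omega_\pi(2)=B$ if $\st(\pi)=1$, and $\Omega_\pi(2)=0$ if $\st(\pi)\ge2$.
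A word is determined by its standardization and the multiplicities of its
letters, so
\begin{equation}\label{e-poly}
\Omega_\pi(j)\le(n+1)^{N_j}.
\end{equation}

The right side of \eqref{e-order} is $b^n\sum_d\mu_dt^d$, where $(\mu_d)$ is
a probability vector supported on $1\le d\le n+2\alpha$. Hence the polynomial
\begin{equation}\label{e-W}
W_\pi(y)=\frac1{n!}\sum_d\mu_d\prod_{i=1}^n\bigl(1+(i-d+\alpha)y\bigr)
\end{equation}
satisfies $W_\pi(1/\kappa_j)=\Omega_\pi(j)/N_j^n$. This is the probability
that a uniformly random word over $\cA_j$ has standardization $\pi$. Write
$f\ll g$ if each coefficient of $f$ is bounded in absolute value by the
corresponding coefficient of $g$. From \eqref{e-W},
\begin{equation}\label{e-maj}
W_\pi(0)=\frac1{n!}\qquad\text{and}\qquad
W_\pi(y)\ll\frac1{n!}\prod_{i=1}^n(1+iy).
\end{equation}
For the two peak statistics $(\mu_d)$ is symmetric, so $W_\pi$ is even. For
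$\ides$, the reverse $\pi^r$ of $\pi$ satisfies
$\ides(\pi^r)=n-1-\ides(\pi)$, so $W_{\pi^r}(y)=W_\pi(-y)$.

\subsection{The cluster method in Malvenuto--Reutenauer}

The Malvenuto--Reutenauer algebra has a basis $\{\mathbf G_\pi\}$ indexed by
permutations. The product $\mathbf G_\pi\mathbf G_{\pi'}$ is the sum of
$\mathbf G_{\pi''}$ over all $\pi''$ that split into a prefix with
standardization $\pi$ and a suffix with standardization $\pi'$. A
\emph{cluster} on $\pi$ is a nonempty set of marked occurrences of patterns
in $\Gamma$ such that every two adjacent letters of $\pi$ lie in a common
marked occurrence. Let $C_{\Gamma,\pi}$ be the set of clusters on $\pi$, and
let $\mk(c)$ be the number of marked occurrences in $c$.

\begin{thm}[{\cite[Theorem 3.1]{Z}}]\label{t-Z}
If every pattern in $\Gamma$ has length at least $2$, then
\[
\sum_\pi s^{\occ_\Gamma(\pi)}\mathbf G_\pi=
\Bigl(1-\mathbf G_1-\sum_\pi\mathbf G_\pi
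\sum_{c\in C_{\Gamma,\pi}}(s-1)^{\mk(c)}\Bigr)^{-1}.
\]
\end{thm}

The map $\mathbf G_\pi\mapsto W_\pi(y)x^{|\pi|}$ is multiplicative when
$y=1/\kappa_j$, because disjoint factors of a random word are independent. It
is therefore multiplicative for all $y$. Define $Z_0=1$,
\[
Z_n(y)=\sum_{\pi\in\Sn_n}s^{\occ_\Gamma(\pi)}W_\pi(y),\qquad
r_\ell(y)=\sum_{\pi\in\Sn_\ell}W_\pi(y)\sum_{c\in C_{\Gamma,\pi}}(s-1)^{\mk(c)}.
\]
Then Theorem \ref{t-Z} gives
\begin{equation}\label{e-cluster}
\sum_{n\ge0}Z_n(y)x^n=\frac1{D(x,y)},\qquad
D(x,y)=1-x-\sum_{\ell\ge2}r_\ell(y)x^\ell.
\end{equation}
For $s\in[0,1]$, the value $Z_n(1/\kappa_j)$ is at most $1$, and it is at
least the probability that a random word of length $n$ over $\cA_j$ avoids
$\Gamma$. The number of such avoiding words is submultiplicative in $n$, so
its $n$th root has a limit. We denote this limit by $\lambda_j$. Clearly
$\lambda_j\le N_j$.

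\subsection{Words with forbidden factors}

We need two lower bounds for avoidance probabilities. The first is a standard
argument of local lemma type; compare \cite{Mi}. The second combines the
counting of cyclic words, familiar from the theory of unavoidable sets, with
the entropy argument that proves the Blakley--Roy inequality \cite{BR} for
walks.

\begin{lem}\label{l-words}
Let $\mathcal F$ be a set of $pN^m$ words of length $m$ over $N$ letters, and
let $z_n$ be the probability that a random word of length $n$ has no factor
in $\mathcal F$.
\begin{enumerate}
\item[(a)] If $x\ge1$ and $x\ge1+px^m$, then $z_n\ge x^{-n}$.
\item[(b)] If $k\ge1$ and $\gamma=1-(m+k)p>0$, then
$z_n\ge\gamma^{\lceil n/k\rceil}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge m$ we have $z_n\ge z_{n-1}-pz_{n-m}$. By induction this gives
$z_n\ge z_{n-1}(1-px^{m-1})\ge z_{n-1}/x$, which proves (a).

For (b), let $G$ be the set of words of length $m+k$ which, read cyclically,
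have no factor in $\mathcal F$. The union bound gives $|G|\ge\gamma N^{m+k}$.
Since $G$ is closed under rotation, the first $m$ letters and the last $m$
letters of a uniform element of $G$ have the same distribution. Its entropy
$h$ is at most $m\log N$.

Choose $w_1$ uniformly from $G$. Given $w_i$, choose $w_{i+1}$ uniformly
among the elements of $G$ that begin with the last $m$ letters of $w_i$. Then
every $w_i$ is uniform on $G$. Overlapping $w_1,\dots,w_q$ yields a word of
length $m+qk$ with no factor in $\mathcal F$. Its entropy is
\[
q\log|G|-(q-1)h\ge\log\bigl(\gamma^qN^{m+qk}\bigr).
\]
Hence $z_{m+qk}\ge\gamma^q$. Take $q=\lceil n/k\rceil$ and use that $z_n$ is
nonincreasing.
\end{proof}

For $\Gamma\subseteq\Sn_m$, let $p_j$ be the probability that a random word
of length $m$ over $\cA_j$ has its standardization in $\Gamma$. By
\eqref{e-poly} and the remarks before it,
\begin{equation}\label{e-p}
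p_j\le\frac{|\Gamma|(m+1)^{N_j}}{N_j^m}\qquad\text{and}\qquad
p_2\le\frac{B|\Gamma|+(m+1)^{N_2}N_1^m}{N_2^m}.
\end{equation}

\subsection{Counting sign changes}

Given $n$ and a real polynomial $Z$ of degree at most $n$, put
\[
a_j=\kappa_j^nZ(1/\kappa_j)\qquad\text{and}\qquad
g_Z(\tau)=\sum_{j\ge1}(-1)^ja_je^{-\tau\kappa_j}\quad(\tau>0).
\]
This is $e^{\alpha\tau}$ times a rational function of $t=-e^{-\tau}$ whose
only pole is $t=1$. So $g_Z$ extends continuously to $\tau=0$.

Let $\delta$ be real. We say that $Z$ \emph{alternates with shift $\delta$} if
there are numbers $\tau_2>\tau_3>\cdots$, indexed by the $j\ge2$ with
$\kappa_j+\delta\le(n+1)/2$, such that $(-1)^jg_Z(\tau_j)>0$. We require that
$\tau_j>0$, except that $\tau_j=0$ when $\kappa_j+\delta=(n+1)/2$.

\begin{lem}\label{l-sign}
Let $s\ge0$ and $n\ge2|\delta|+4$, and suppose that $Z_n$ alternates with
shift $\delta$. For $\ipk$ and $\ilpk$, suppose that $\delta=0$. For $\ides$,
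suppose that the polynomial $Z_n(-y)$, which belongs to the reversed patterns
$\Gamma^r$, alternates with shift $-\delta$. Then $Q_{\Gamma,n}(s,t)$ is
real-rooted in $t$.
\end{lem}

\begin{proof}
Write $Q(t)=Q_{\Gamma,n}(s,t)$ and $t_j=-e^{-\tau_j}$. We find negative
numbers $\zeta_2>\dots>\zeta_{j^*}$ with $(-1)^{j-1}Q(\zeta_j)>0$ and
$\deg Q\le j^*$. As $Q(0)\ge0$, this gives $j^*-1$ distinct real zeros. At
most one zero remains, so it is real too.

For $\ipk$ and $\ilpk$, take $\zeta_j=4t_j/(1+t_j)^2$ for those $j$ with
$\tau_j>0$. The signs follow from \eqref{e-order}. Here $j^*$ is
$\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, respectively, and
$\deg Q\le\lfloor n/2\rfloor$.

For $\ides$, take $\zeta_j=t_j$ when $j+\delta\le(n+1)/2$. Since
$Q_{\Gamma^r,n}(s,t)=t^{n-1}Q(1/t)$, the reciprocal of the $j$th point for
$\Gamma^r$ serves as $\zeta_{n+1-j}$. This supplies all the indices up to
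$j^*=n-1$.
\end{proof}

\section{The threshold for real-rootedness}

\subsection{Main result}

Recall the numbers $\Theta_m$ from \eqref{e-theta}.

\begin{thm}\label{t-main}
For every $\eps\in(0,1)$ there is an $m_0$ such that the following hold for
all $m\ge m_0$ and each of the statistics $\ides$, $\ipk$, and $\ilpk$.
\begin{enumerate}
\item[(a)] If $\Gamma\subseteq\Sn_m$ and $|\Gamma|\le(1-\eps)\Theta_m$, then
$Q_{\Gamma,n}(s,t)$ is real-rooted in $t$ for all $n\ge1$ and all
$s\in[0,1]$.
\item[(b)] There is a set $\Gamma\subseteq\Sn_m$ with
$|\Gamma|\le(1+\eps)\Theta_m$ such that $Q_{\Gamma,n}(0,t)$ has a nonreal
zero for all sufficiently large $n$.
\end{enumerate}
\end{thm}

We first estimate $Z_n$ by the cluster method, and then prove two tests for
the sign of $g_Z$. The proof of the theorem follows in Section 3.4.

\subsection{An analytic form of the cluster method}

The induction in the next lemma is the usual one for polymer partition
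functions; see \cite{SS}.

\begin{lem}\label{l-polymer}
For $r=(r_2,\dots,r_n)\in\mathbb C^{n-1}$, put $\|r\|=\sum_\ell2^\ell|r_\ell|$
and $z_k(r)=[x^k](1-x-\sum_\ell r_\ell x^\ell)^{-1}$. On the ball
$\|r\|\le1/2$, the function $z_n$ has an analytic logarithm $\mathcal L$,
real for real $r$, with $\mathcal L(0)=0$ and
\[
|\mathcal L(r)-\mathcal L(r')|\le2n\|r-r'\|.
\]
\end{lem}

\begin{proof}
Let $\|r\|\le1$. From $z_k=z_{k-1}+\sum_{\ell\le k}r_\ell z_{k-\ell}$ we get,
by induction on $k$,
\[
|z_k/z_{k-1}-1|\le\sum_\ell2^{\ell-1}|r_\ell|\le1/2.
\]
So the sum $\mathcal L$ of the principal logarithms of $z_k/z_{k-1}$, for
$1\le k\le n$, is analytic and bounded by $n$. By Cauchy's estimate, its
derivative in any unit direction is at most $2n$ when $\|r\|\le1/2$.
\end{proof}

Our bounds on long clusters are good at the points $1/\kappa_j$ but poor at
nearby complex points. We therefore discard the clusters longer than a cutoff
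$L$. Let $Z_n^L$ be defined by \eqref{e-cluster} with $r_\ell$ replaced by
$0$ for $\ell>L$. It is a real polynomial of degree at most $n$, and it
equals $Z_n$ if $L\ge n$.

\begin{thm}[Analytic cluster method]\label{t-analytic}
For each $\eta\in(0,1)$ there is a $K$ with the following property. Let
$m,L\ge K$, let $\Gamma\subseteq\Sn_m$ with $|\Gamma|\le4^m$, let
$s\in[0,1]$, and let $n\ge1$. Then $Z_n^L=e^\Phi$ on the disk $|y|\le16/L$,
where $\Phi$ is analytic, is real for real $y$, and satisfies
$|\Phi|\le\eta n$ and $|\Phi'|\le\eta n$. Moreover, if $\kappa_j\ge L/16$,
then $Z_n(1/\kappa_j)>0$ and
\[
\bigl|\log Z_n(1/\kappa_j)-\Phi(1/\kappa_j)\bigr|\le n\eta^L.
\]
\end{thm}

\begin{proof}
A cluster of length $\ell$ has one of at most $2^\ell$ sets of marked
positions. Choosing marked occurrences greedily from the left gives at least
$\ell/(2m)$ disjoint ones. By \eqref{e-maj} and $m!\ge(m/e)^m$, we have
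$p_j\le(4e(1/m+1/\kappa_j))^m$. By independence,
\begin{equation}\label{e-real}
|r_\ell(1/\kappa_j)|\le\sum_{\pi\in\Sn_\ell}|C_{\Gamma,\pi}|\,W_\pi(1/\kappa_j)
\le2^\ell p_j^{\ell/(2m)}\le\Bigl(7\sqrt{1/m+1/\kappa_j}\Bigr)^\ell.
\end{equation}
Letting $j\to\infty$ gives $\sum_\pi|C_{\Gamma,\pi}|/\ell!\le(7/\sqrt m)^\ell$.
So \eqref{e-maj} yields
\[
r_\ell(y)\ll(7/\sqrt m)^\ell(1+\ell y)^\ell.
\]

Let $r^L(y)$ be the truncated vector of cluster weights. Note that $r_\ell=0$
for $\ell<m$. On $|y|\le16/L$, both $r^L(y)$ and its derivative have norm at
most $\sum_{\ell\ge m}\ell^2(238/\sqrt m)^\ell$, which is at most $\eta/2$
for large $K$. Lemma \ref{l-polymer} gives the assertions about
$\Phi=\mathcal L(r^L(y))$.

If $\kappa_j\ge L/16$ and $K$ is large, then \eqref{e-real} gives
$2^\ell|r_\ell(1/\kappa_j)|\le(\eta/4)^\ell$. At $y=1/\kappa_j$, the full
vector therefore has norm at most $1/2$ and lies within $\eta^L/2$ of $r^L$.
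Apply Lemma \ref{l-polymer} again.
\end{proof}

\subsection{Two sign tests}

Fix a real number $\delta$, and put
\[
v_j=\kappa_j+\delta\qquad\text{and}\qquad
\tau_j^*=\pi\cot\frac{\pi v_j}{n+1}.
\]
For small $j$, a single term dominates the series $g_Z$.

\begin{lem}\label{l-edge}
Suppose that $a_1\ge0$ and $a_i>0$ for $i\ge2$. Put
$\Delta_i=\log(a_{i+1}/a_i)$, allowing $\Delta_1=+\infty$, and let $j\ge2$.
\begin{enumerate}
\item[(a)] Let $\tau>0$. If $\Delta_i\ge\tau+2$ for $i<j$ and
$\Delta_i\le\tau-2$ for $i\ge j$, then $(-1)^jg_Z(\tau)>0$.
\item[(b)] Let $n$ be large and $3/2\le v_j\le\sqrt n/3$. If
$\Delta_i\ge n/(v_j-\frac13)$ for $i<j$ and $\Delta_i\le n/(v_j+\frac13)$ for
$i\ge j$, then the hypothesis of (a) holds with $\tau=\tau_j^*$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the absolute values of the other terms sum to at most $2/(e^2-1)<1$
times that of the $j$th term. In (b), write $v=v_j$. Then $n/v^2\ge9$ and
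$n/v-o(1)\le\tau_j^*\le(n+1)/v$. Hence
\[
\frac n{v-1/3}-\tau_j^*\ge\frac n{3v^2}-\frac1v>2
\quad\text{and}\quad
\tau_j^*-\frac n{v+1/3}\ge\frac{3n}{11v^2}-o(1)>2.\qedhere
\]
\end{proof}

The hypotheses in (b) follow from the inequalities
\begin{equation}\label{e-ratio}
\frac n{v_i+2/3}\le\Delta_i\le\frac n{v_i+1/3}.
\end{equation}
For larger $j$ the series has massive cancellation, and we use a contour
integral instead.

\begin{lem}\label{l-bulk}
There is a constant $C=C(\delta)$ such that the following holds when $n$ is
large in terms of $\delta$. Let $\sqrt n/3\le v_j\le(n+1)/2$ and
$w=\tau_j^*+\pi\ii$. Let $Z$ be a real polynomial of degree at most $n$.
Suppose that $Z=e^\Phi$ on the disk $|y|\le4|w|/n$, where $\Phi$ is analytic,
is real for real $y$, and satisfies $|\Phi'-n\delta|\le n/10$. Put
$\cM=Z(0)\,n!\,|w|^{-n-1}$. Then $|w|\le\sqrt{10n}$, and:
\begin{enumerate}
\item[(a)] $|Z(y)|\le Z(0)e^{C\sqrt n}$ on the disk, and
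$|z^nZ(1/z)|\le\bigl(\frac n{4|w|}\bigr)^nZ(0)e^{C\sqrt n}$ for
$|z|\le\frac n{4|w|}$;
\item[(b)] $(-1)^jg_Z(\tau_j^*)\ge e^{-C\sqrt n}\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=\tau_j^*$ and $\vartheta=\arg w=\pi v_j/(n+1)$. Then
$|w|=\pi/\sin\vartheta\le\sqrt{10n}$ for large $n$. On the disk we have
$|\Phi(y)-\Phi(0)|\le C_1\sqrt n$, where $C_1=13(|\delta|+1/10)$. This proves
the first bound in (a) for any $C\ge C_1$. The second follows from the
maximum principle for the polynomial $a(z)=z^nZ(1/z)$.

Let $\mathcal C$ be the path that starts at $1/4$, follows the circle
$|z|=1/4$ clockwise to the ray $\{\xi/w:\xi>0\}$, and then follows this ray
to infinity. The function $\pi/\sin\pi(z+\alpha)$ has residue $(-1)^i$ at
$\kappa_i$. For $\tau>0$, the residue theorem on the region between
$\mathcal C$ and its mirror image gives Lindel\"of's formula
\[
g_Z(\tau)=2\operatorname{Re}\int_{\mathcal C}
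\frac{e^{-\pi\ii\alpha}a(z)e^{-wz}}{1-\chi(z)}\,dz,\qquad
\chi(z)=e^{-2\pi\ii(z+\alpha)}.
\]
By continuity it also holds for $\tau=0$.

On $\mathcal C$ we have $|e^{-wz}|\le1$. Also $1/|1-\chi|=O(\sqrt n)$, since
$1-\chi$ has no zero on $|z|=1/4$, and $|\chi|=e^{-2\pi|z|\sin\vartheta}$ on
the ray. By (a) and $n!\ge(n/e)^n$, the part of $\mathcal C$ with
$|z|\le n/(4|w|)$ contributes at most $\cM(e/4)^ne^{O(\sqrt n)}$ in absolute
value.

On the rest of the path, substitute $z=\xi/w$. Since
$e^{-\pi\ii\alpha}w^{-n-1}=(-1)^je^{-\pi\ii\delta}|w|^{-n-1}$, the
contribution is
\[
2(-1)^j\cM\operatorname{Re}\int_{n/4}^\infty\frac{\xi^ne^{-\xi}}{n!}\,
J(\xi)\,d\xi,\qquad
J(\xi)=\frac{e^{\Phi(w/\xi)-\Phi(0)-\pi\ii\delta}}{1-\chi(\xi/w)}.
\]
Here $|\chi(\xi/w)|=e^{-2\pi^2\xi/|w|^2}\le e^{-\pi^2\xi/(5n)}$, so
$|J|\le3e^{C_1\sqrt n}$. The density $\xi^ne^{-\xi}/n!$ has mass at most
$\exp(-cn^{0.8})$ on $|\xi-n|>n^{0.9}$, for an absolute $c>0$. So this range
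is negligible.

Now let $|\xi-n|\le n^{0.9}$. Then $|\chi|<1/5$. Integrating $\Phi'$ along the
vertical segment from the real point $\tau/\xi$ to $w/\xi$ gives
\[
|\operatorname{Im}\Phi(w/\xi)-\pi\delta|\le\pi/10+o(1).
\]
Thus $|\arg J|<\pi/3$ and $\operatorname{Re}J\ge\frac5{12}e^{-C_1\sqrt n}$.
This proves (b) with $C=C_1+1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t-main}(a)]
For $n<m$ we have the Eulerian, peak, and left peak polynomials, which are
real-rooted \cite{P07,P15,Ste}. So let $n\ge m$. All asymptotic statements
below are for $m\to\infty$, uniformly in $n$, $\Gamma$, and $s$.

Take $\delta=0$, $C=C(0)$, and $\eta=\min(1/10,e^{-2C-3})$, and let $K$ be as
in Theorem \ref{t-analytic}. We show that $(-1)^jg_{Z_n}(\tau_j^*)>0$
whenever $j\ge2$ and $\kappa_j\le(n+1)/2$. The same then holds for
$\Gamma^r$, and Lemma \ref{l-sign} finishes the proof.

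\emph{The range $\kappa_j\le\sqrt n/3$.} By Lemma \ref{l-edge}, it suffices to
prove \eqref{e-ratio} for $i\ge2$, together with its lower bound for $i=1$.
Write $\kappa=\kappa_i$, so that
\[
\frac{\Delta_i}n=\log\Bigl(1+\frac1\kappa\Bigr)
+\frac1n\log\frac{Z_n(1/(\kappa+1))}{Z_n(1/\kappa)}.
\]
The first term lies strictly between $1/(\kappa+2/3)$ and $1/(\kappa+1/3)$
for all $\kappa\ge1/2$. Its distance from each is asymptotic to
$1/(6\kappa^2)$ as $\kappa\to\infty$. For $\kappa\ge K$, Theorem
\ref{t-analytic} with $L=\kappa$ bounds the second term by
$\eta/\kappa^2+2\eta^\kappa$. So \eqref{e-ratio} holds for all $i$ above an
absolute constant.

Now fix $i\ge2$. By \eqref{e-p}, we have $p_2\le(1-\eps+o(1))/m$, and
$p_i=o(1/m)$ if $i\ge3$. Lemma \ref{l-words}(b) with
$k=\lceil\eps m/2\rceil$ gives
\[
1\ge Z_n(1/\kappa_i)\ge(\eps/3)^{\lceil n/k\rceil}=e^{-o(n)}.
\]
This proves \eqref{e-ratio} for the finitely many remaining $i\ge2$. It also
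proves the lower bound for $i=1$, because $0\le Z_n(1/\kappa_1)\le1$.

\emph{The range $\kappa_j\ge\sqrt n/3$.} Put $\tau=\tau_j^*$,
$w=\tau+\pi\ii$, and $L=4n/|w|\ge\sqrt n$. By Theorem \ref{t-analytic}, Lemma
\ref{l-bulk} applies to $Z=Z_n^L$ and gives
\[
(-1)^jg_Z(\tau)\ge e^{-C\sqrt n}\cM.
\]
If $|w|\le4$, then $Z=Z_n$ and we are done. Otherwise
$\tau^2=|w|^2-\pi^2\ge\frac32|w|$, and we bound $g_{Z_n}(\tau)-g_Z(\tau)$
term by term.

There are at most $n$ terms with $\kappa_i<L/16=n/(4|w|)$. For them, use
Lemma \ref{l-bulk}(a) and $0\le Z_n(1/\kappa_i)\le1\le Z(0)e^{\eta n}$. Their
total is at most $\cM(e^{1+\eta}/4)^ne^{O(\sqrt n)}$, and $e^{1+\eta}<4$.

For $\kappa_i\ge L/16$, Theorem \ref{t-analytic} and Lemma \ref{l-bulk}(a)
give
\[
|Z_n(1/\kappa_i)-Z(1/\kappa_i)|\le2n\eta^LZ(0)e^{C\sqrt n}.
\]
Comparison with an integral gives
$\sum_i\kappa_i^ne^{-\tau\kappa_i}\le(1+\tau)\,n!\,\tau^{-n-1}$. Also
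$(|w|/\tau)^{n+1}\le e^{\pi^2n/\tau^2}\le e^{2L}$. So these terms total at
most
\[
2n(1+\tau)e^{C\sqrt n+2L}\eta^L\cM\le2n(1+\tau)e^{-L}\cdot e^{-C\sqrt n}\cM.
\]
Both errors are $o(e^{-C\sqrt n}\cM)$, so the sign is unchanged.
\end{proof}

For part (b) we use the following theorem of Mykkeltveit \cite{My}; see
\cite{CHP} for a treatment of arbitrary alphabets. Over $N$ letters, there is
a set $U$ of
\[
\frac1\ell\sum_{d\mid\ell}\varphi(d)N^{\ell/d}=(1+o(1))\frac{N^\ell}\ell
\]
words of length $\ell$ such that every sufficiently long word has a factor in
$U$.

\begin{proof}[Proof of Theorem \ref{t-main}(b)]
Put $N=N_2$ and $k=\lceil\sqrt m\rceil$. Take such a set $U$ over $\cA_2$
with $\ell=m-2k$. Let $\mathcal F$ consist of the words of length $m$ whose
middle $\ell$ letters form a word of $U$. Then
$|\mathcal F|=(1+o(1))N^m/m$, and every sufficiently long word has a factor
in $\mathcal F$.

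We claim that the words of $\mathcal F$ have at most $(1+o(1))\Theta_m$
distinct standardizations. For $\ides$ this is clear. For the peak
statistics, consider two consecutive letters of $\cA_2$. If their signs are
$(+,-)$, then the rightmost occurrence of either letter can be changed into
the other letter without changing the standardization. If their signs are
$(-,+)$, the same is true of the leftmost occurrence. All but $o(N^m/m)$
words contain every letter among their first $k$ and among their last $k$
positions. For such a word, the $N-1$ changes can be made independently, and
they leave the middle $\ell$ letters alone. If the word is in $\mathcal F$,
it therefore shares its standardization with $2^{N-1}=B$ words of
$\mathcal F$, counting itself. The claim follows.

Call a word low if its standardization is low. At most $(m+1)^NN_1^m$ words
of length $m$ over $\cA_2$ are low. Let $\mathcal F'$ consist of the words
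obtained from these by deleting a letter at one end and adding a letter at
the other. Let $\Gamma$ be the set of standardizations of words in
$\mathcal F\cup\mathcal F'$ that are not low. Since
$|\mathcal F'|=o(\Theta_m)$, we have $|\Gamma|\le(1+o(1))\Theta_m$.

A long word over $\cA_2$ that avoids $\Gamma$ has a factor in $\mathcal F$,
and this factor must be low. The neighboring factors of length $m$ lie in
$\mathcal F'$, so they are low as well. Continuing, every factor of length
$m$ is low. Hence $\lambda_2\le(m+1)^{N/m}N_1=(1+o(1))N_1$. On the other
hand, $\lambda_1=N_1$, because $\Gamma$ has no low pattern. Finally,
$\lambda_3=(1-o(1))N_3$ by \eqref{e-p} and Lemma \ref{l-words}(b) with $k=m$.
So $\lambda_2^2<\lambda_1\lambda_3$ for large $m$. With $s=0$, this gives
$a_2^2<a_1a_3$ for all large $n$.

Suppose that $Q_{\Gamma,n}(0,t)$ were real-rooted. For $c\ge0$, the
polynomial $4t+c(1+t)^2$ has only nonpositive zeros. So by \eqref{e-order},
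$\sum_ja_jt^j$ would be $(1-t)^{-n-1}$ times a polynomial with only
nonpositive zeros. Its coefficients would then be log-concave, a
contradiction.
\end{proof}

\subsection{A criterion for a fixed pattern}

For a short pattern, the test points have to be shifted, and the first few
must be chosen differently. From now on $s=0$.

\begin{prop}\label{p-fixed}
Fix a pattern $\sigma$ and a statistic, and assume the following.
\begin{enumerate}
\item[(i)] For some $\rho>0$, the function $D(x,y)$ is analytic near
$\{|x|\le\rho\}\times\{0\}$, and $D(x,0)$ has exactly one zero in
$|x|\le\rho$. This zero is simple and lies in the interior.
\item[(ii)] $\lambda_j^2>\lambda_{j-1}\lambda_{j+1}$ for all $j\ge2$. For
$\ides$, this holds for both $\sigma$ and $\sigma^r$.
\end{enumerate}
Then $Q_{\sigma,n}(0,t)$ is real-rooted for all sufficiently large $n$.
\end{prop}

\begin{proof}
The zero in (i) is positive by Pringsheim's theorem. For small $y$ it
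continues to an analytic function $x_0(y)$, which remains the only zero in
$|x|\le\rho$. By the residue theorem, uniformly near $y=0$,
\[
Z_n(y)=-\frac{x_0(y)^{-n-1}}{\partial_xD(x_0(y),y)}+O(\rho^{-n}).
\]
So $Z_n=e^\Phi$ with $\Phi=-n\log x_0(y)+O(1)$. Put
$\delta=-x_0'(0)/x_0(0)$. By Cauchy's estimate, $|\Phi'-n\delta|\le n/10$ on
a fixed disk about $0$ for all large $n$. By the symmetries of $W_\pi$, we
have $\delta=0$ for the peak statistics, while for $\ides$ reversal changes
the sign of $\delta$. By Lemma \ref{l-sign}, it is enough to show that $Z_n$
alternates with shift $\delta$.

For large $\kappa=\kappa_i$, the bound on $\Phi'$ gives
\[
\frac{\Delta_i}n=\frac1\kappa-\frac{\delta+c}{\kappa^2}+O(\kappa^{-3})
\]
for some $c\in[0.4,0.6]$. Hence there is a fixed $J\ge2$ with $v_J\ge3/2$
such that \eqref{e-ratio} holds for all $i\ge J$. For $i\le J$, we have
$\Delta_i/n\to\log(\lambda_{i+1}/\lambda_i)$, which may be $+\infty$ when
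$i=1$. By (ii), it follows that $\Delta_{i-1}\ge\Delta_i+4$ for $2\le i\le J$
and large $n$. Also $\Delta_i<\Delta_J$ for $i>J$, by \eqref{e-ratio}.

Take $\tau_j=\Delta_j+2$ for $2\le j\le J$, and $\tau_j=\tau_j^*$ for $j>J$.
These points decrease, since $\tau_{J+1}^*\le\Delta_J-2$. The required signs
come from Lemma \ref{l-edge}(a) for $j\le J$, from Lemma \ref{l-edge}(b) for
$j>J$ with $v_j\le\sqrt n/3$, and from Lemma \ref{l-bulk} for the remaining
$j$.
\end{proof}

One sufficient condition for (ii) will be used twice.

\begin{lem}\label{l-lip}
Let $\kappa_j\ge3$. Suppose that $\lambda_i=N_i/x_0(1/\kappa_i)$ for
$|i-j|\le1$, where $\log x_0(y)$ is a function with Lipschitz constant at
most $4/9$. Then $\lambda_j^2>\lambda_{j-1}\lambda_{j+1}$.
\end{lem}

\begin{proof}
With $\kappa=\kappa_j$, we have
\[
\log\frac{\lambda_j^2}{\lambda_{j-1}\lambda_{j+1}}
\ge\log\frac{\kappa^2}{\kappa^2-1}-\frac49\cdot\frac2{\kappa^2-1}
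>\frac1{\kappa^2}-\frac8{9(\kappa^2-1)}\ge0.\qedhere
\]
\end{proof}

\section{Monotone patterns}

\begin{thm}\label{t-mono}
Let $\sigma$ be $12\cdots m$ or $m\cdots21$, where $m\ge3$. For each of the
three statistics, $Q_{\sigma,n}(0,t)$ is real-rooted for all sufficiently
large $n$.
\end{thm}

We verify the two hypotheses of Proposition \ref{p-fixed}.

\subsection{Cluster generating functions for monotone patterns}

Let $W_\ell=W_\pi$, where $\pi$ is the monotone permutation of length $\ell$
with the same direction as $\sigma$, and let $W_0=1$. By
\cite[Lemma 4.1]{Z},
\[
D(x,y)=\sum_{q\ge0}\bigl(W_{qm}(y)x^{qm}-W_{qm+1}(y)x^{qm+1}\bigr).
\]
By \eqref{e-maj}, this is analytic for $|xy|<1$. If $m\ge4$ and $|x|=3/2$,
then
\[
|D(x,0)-(1-x)|\le\sum_{\ell\ge4}\frac{(3/2)^\ell}{\ell!}<0.3<|1-x|.
\]
If $m=3$, then $D(x,0)=\frac2{\sqrt3}e^{-x/2}\cos(\frac{\sqrt3}2x+\frac\pi6)$.
In both cases, hypothesis (i) holds with $\rho=3/2$.

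For (ii), write $N=N_j$ and $\lambda(N)=\lambda_j$. The generating function
for the words over $\cA_j$ that avoid $\sigma$ is $1/\cD(X)$, where
\[
\cD(X)=\sum_{q\ge0}\bigl(h_{qm}X^{qm}-h_{qm+1}X^{qm+1}\bigr),\qquad
H(X)=\sum_{\ell\ge0}h_\ell X^\ell=\frac{(1+X)^{(N-M)/2}}{(1-X)^{(N+M)/2}}.
\]
Here $M=\pm N$ for $\ides$, $M=0$ for $\ipk$, and $M=\pm1$ for $\ilpk$. The
upper signs belong to the increasing pattern. By Pringsheim's theorem,
$1/\lambda(N)$ is the least zero of $\cD$ in $(0,1)$ if there is one, and
otherwise $\lambda(N)\le1$. Note that $\lambda(N)$ is nondecreasing in $m$.

When $m=3$, filtering by $\omega=e^{2\pi\ii/3}$ gives
\begin{equation}\label{e-three}
\cD(X)=\tfrac2{\sqrt3}\,|H(\omega X)|\cos\bigl(\arg H(\omega X)+\tfrac\pi6\bigr).
\end{equation}

The next lemma treats $N$ as a real parameter.

\begin{lem}\label{l-flow}
Let $m\ge3$. Suppose either that $M=N$ and $N\ge2$, or that
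$M\in\{0,1,-1\}$ is fixed and $N\ge3$. If $\cD(X)=0$ and $0<X<2/(N+1)$, then
$\partial_X\cD<0$. Along the curve $\cD=0$, the function $\lambda=1/X$
satisfies
\[
\frac1N\le\frac{d\log\lambda}{dN}<\frac1{N-1}
\qquad\text{or}\qquad
\frac1{N+1}<\frac{d\log\lambda}{dN}<\frac1{N-1},
\]
respectively.
\end{lem}

\begin{proof}
We first show that $0<h_{i+1}\le\frac{N+i}{i+1}h_i$ for $i\ge1$. For $M=N$
equality holds on the right. In the other case,
\[
(1-X)H=(1+X)^{1-M}\Bigl(\frac{1+X}{1-X}\Bigr)^{(N+M)/2-1}
\]
has nonnegative coefficients, so $1\le h_{i-1}\le h_i$. The claim then
follows from the recurrence $(i+1)h_{i+1}=Nh_i+(M+i-1)h_{i-1}$.

Consequently $h_iX^i$ is strictly decreasing for $i\ge1$. Let $S_k$ be the
sum of the $h_iX^i$ with $i\equiv k\pmod m$. Since $\cD=S_0-S_1=0$, we have
$S_0=S_1>S_2>\dots>S_{m-1}$. Put
\[
e_i=\frac{S_{1-i}-S_{-i}}{S_0-S_{-1}}\qquad\text{and}\qquad
E_i=e_1+\dots+e_i=\frac{S_0-S_{-i}}{S_0-S_{-1}}.
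\]
Then $e_1=E_1=1$, $0\le E_i\le1$, $|e_i|\le1$, and $|e_2|+|e_3|\le1$.

We have $\log H=\sum_{i\ge1}c_iX^i/i$, where $c_i=N$ for odd $i$ and $c_i=M$
for even $i$. Differentiating $H$ and sorting the terms modulo $m$ gives
\[
X\partial_X\cD=-(S_0-S_{-1})NV\qquad\text{and}\qquad
\partial_N\cD=-(S_0-S_{-1})U,
\]
where
\[
V=\sum_{i\ge1}\frac{c_i}Ne_iX^i\qquad\text{and}\qquad
U=\sum_{i\ge1}\frac{dc_i}{dN}\,\frac{e_iX^i}i.
\]
Once we know that $V>0$, we get $\partial_X\cD<0$ and
$d\log\lambda/dN=U/(NV)$.

Suppose that $M=N$, so that $X<2/3$. Summation by parts gives
$V=(1-X)\sum_iE_iX^i\ge X(1-X)$ and $U-V=\sum_iE_id_i$, where
\[
d_i=\frac{X^i}i-\frac{X^{i+1}}{i+1}-X^i(1-X).
\]
Here $d_1=X^2/2$ and $\sum_id_i=0$. For $i\ge2$ we have $d_i\le0$, since
$X\le1-1/i^2$. Hence $0\le U-V\le X^2/2$, and so
\[
1\le\frac UV\le1+\frac X{2(1-X)}<\frac N{N-1}.
\]

In the other case, $X\le1/2$ and $NX^2\le3/4$. Therefore
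\begin{align*}
\frac{N|V-U|}X&\le\max\Bigl(X,\frac23NX^2\Bigr)+\frac{X^3}{1-X^2}
+NX^2\Bigl(\frac45X^2+\frac{X^4}{1-X^2}\Bigr)\\
&\le\frac12+\frac16+\frac{17}{80}<\frac9{10},
\end{align*}
while $U/X\ge1-\frac{X^2}3-\frac{X^4}{5(1-X^2)}\ge\frac9{10}$. Hence
$N-1<NV/U<N+1$.
\end{proof}

Because $\partial_X\cD<0$ at each zero, $\cD$ has at most one zero in
$(0,2/(N+1))$. Along such a zero, $\lambda/(N+1)$ increases with $N$. So if
$\lambda(N)>(N+1)/2$ for one alphabet in the range of the lemma, then the
zero continues to all larger real $N$, stays in this interval, and gives
$\lambda(N)$ for all larger alphabets. We may then integrate the inequalities
of the lemma.

\subsection{Monotone patterns and inverse descent number}

First let $m=3$. Solving $\arg H(\omega X)=\pi/3$ in \eqref{e-three} gives
\[
\lambda(N)=\frac{\sqrt3}2\cot\frac\pi{3N}\mp\frac12.
\]
The values $0$ and $1$ of this expression are also correct: there is one word
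of each length over one letter, and the word $2121\cdots$ avoids $123$. The
function $\cot(\pi/(3N))$ is strictly concave for $N\ge1$, because
$\theta\cot\theta<1$ on $(0,\pi/2)$. This gives (ii).

Next let $m\ge4$ and $\sigma=12\cdots m$. Then $\lambda(1)=0$. Concatenations
of the blocks $12$, $112$, and $122$ avoid $\sigma$, and
$(2/3)^2+2(2/3)^3>1$. So $\lambda(2)>3/2$. Lemma \ref{l-flow} now gives
\[
\frac{N+1}N\le\frac{\lambda(N+1)}{\lambda(N)}<\frac N{N-1}\qquad(N\ge2),
\]
and (ii) follows.

Finally, let $m\ge4$ and $\sigma=m\cdots21$. Then $\lambda(N)=N$ for $N\le3$,
which gives (ii) for $j=2$. At the points $y=1/N$, the polynomial $W_\ell$
agrees with
\[
f_\ell(y)=\frac1{\ell!}\prod_{i=1}^{\ell-1}\max(1-iy,0).
\]
For $y\ge0$, this function is nonincreasing and satisfies
$0\le f_{\ell+1}\le f_\ell/(\ell+1)$. For $\ell\ge2$ its Lipschitz constant
is at most $1/(2(\ell-2)!)$. Define $\widetilde D$ like $D$, with $f_\ell$ in
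place of $W_\ell$. Then $\widetilde D>0$ for $0\le x<1$, and
\[
\widetilde D(1.06,y)\le-0.06+\sum_{q\ge1}\frac{1.06^{4q}}{(4q)!}<0.
\]
For $1\le x\le1.06$, we have
\[
-x\partial_x\widetilde D\ge1-\sum_{q\ge1}\frac{1.06^{4q}}{(4q-1)!}>0.78.
\]
In the same range, $\widetilde D$ has Lipschitz constant in $y$ at most
$\sum_{q\ge1}1.06^{4q}/(2(4q-2)!)<0.32$. Here we use that $f_{qm}$ and
$f_{qm+1}$ are both nonincreasing and enter with opposite signs. So the
logarithm of the least positive zero has Lipschitz constant at most
$0.32/0.78<4/9$. Lemma \ref{l-lip} gives (ii) for $j\ge3$.

\subsection{Monotone patterns and inverse peak statistics}

We claim that
\begin{equation}\label{e-start}
\lambda(3)>2\ \text{ for }\ilpk,\qquad
\lambda(4)>\max\bigl(\tfrac52,\tfrac53\lambda(2)\bigr)\ \text{ for }\ipk.
\end{equation}
For $\ilpk$ it suffices to take $m=3$. Here $\arg(1+\omega/2)=\pi/6$ and
$\arg(1-\omega/2)^{-1}=\arctan(\sqrt3/5)>\pi/12$. So
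$\arg H(\omega/2)>\pi/3$ for both signs of $M$, and \eqref{e-three} has a zero
in $(0,1/2)$.

For $\ipk$ and $m=3$, equation \eqref{e-three} gives
$\lambda-1/\lambda=\sqrt3\cot(2\pi/(3N))$. Thus $\lambda(2)=(1+\sqrt5)/2$ and
$\lambda(4)=(3+\sqrt{13})/2$. For $\ipk$ and $m\ge4$, take $N=4$, so that
$h_\ell=4\ell$ for $\ell\ge1$. The terms $h_\ell(0.3)^\ell$ decrease for
$\ell\ge1$, so $\cD(0.3)\le1-1.2+16(0.3)^4<0$. Hence
$\lambda(4)>10/3\ge\frac53\lambda(2)$. This proves \eqref{e-start}.

Lemma \ref{l-flow} now applies from $N=N_2$ onward. Together with
\eqref{e-start} and $\lambda(1)\le1$, it gives
\[
\frac{\lambda(N+2)}{\lambda(N)}<\frac{N+1}{N-1}<\frac{\lambda(N)}{\lambda(N-2)}
\qquad(N=N_j,\ j\ge2),
\]
where the last ratio may be infinite. This is (ii), and the proof of Theorem
\ref{t-mono} is complete.\hfill$\square$

\section{Transpositional patterns}

\begin{thm}\label{t-trans}
Let $\sigma$ be transpositional. For each of the three statistics,
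$Q_{\sigma,n}(0,t)$ is real-rooted for all sufficiently large $n$.
\end{thm}

Again we verify the hypotheses of Proposition \ref{p-fixed}.

\subsection{Cluster generating functions for transpositional patterns}

We use the description of the clusters in \cite[Lemma 5.1 and its proof]{Z}.
A cluster is determined by the distances between the starting positions of
its consecutive marked occurrences. Each distance is at least $m/2$, hence at
least $3$. If the cluster has $q$ marked occurrences, then all three
statistics equal $q$ on its underlying permutation $\pi$.

Let $\pi$ have length $\ell$. Then $1\le q\le\ell/2$, so each product in
\eqref{e-W} has a factor $1-y^2$ or $1-y^2/4$. Bounding the other factors, we
get
\[
W_\pi(y)\ll\overline W_\ell(y)=\frac{1+y^2}{\ell!}
\prod_{i=1}^{\ell-2}\bigl(1+(i+\tfrac12)y\bigr).
\]
At $y=1/5$, we have $\overline W_5=0.02873$ and
$\overline W_{\ell+1}/\overline W_\ell<1/3$ for $\ell\ge5$. Thus, at $y=1/5$,
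\[
1.05^\ell\,\overline W_\ell\le0.037\cdot0.35^{\ell-5}\qquad\text{and}\qquad
\overline W_\ell'\le\bigl(5.3+5(\ell-5)\bigr)\overline W_\ell.
\]

The number of clusters of length $m+k$ is at most the number $\nu_k$ of
compositions of $k$ into parts of size at least $3$. From
$\sum_k\nu_kX^k=(1-X)/(1-X-X^3)$, we find $\sum_k\nu_k0.35^k<1.08$ and
$\sum_kk\nu_k0.35^k<0.27$. The resulting bounds on the three sums below are
largest when $m=5$. For $|x|\le1.05$ and $|y|\le1/5$, they give
\[
\sum_\ell|r_\ell x^\ell|<0.04,\qquad
\sum_\ell\ell|r_\ell x^\ell|<0.21,\qquad
\sum_\ell|r_\ell'x^\ell|<0.27.
\]

By Rouch\'e's theorem, $D(x,y)$ has exactly one zero $x_0(y)$ in
$|x|\le1.05$. This zero is simple, and $|x_0-1|<0.04$. This proves (i).
Moreover,
\[
\Bigl|\frac{x_0'}{x_0}\Bigr|=\Bigl|\frac{\partial_yD}{x\,\partial_xD}\Bigr|
\le\frac{0.27}{0.96-0.21}<\frac49.
\]
The same holds for $\sigma^r$ in the case of $\ides$, upon replacing $y$ by
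$-y$. Since $\lambda_j=N_j/x_0(1/\kappa_j)$ for $\kappa_j\ge5$, Lemma
\ref{l-lip} gives (ii) whenever $\kappa_j\ge6$.

\subsection{Transpositional patterns and small alphabets}

Let $j\ge2$ and $\kappa=\kappa_j<6$. It suffices to show that
\[
\lambda_j>\sqrt{N_{j-1}N_{j+1}}=N_j/x_*,\qquad\text{where }
x_*=(1-\kappa^{-2})^{-1/2}.
\]
Every transpositional pattern contains one of length $5$, so we may assume
that $m=5$. By Lemma \ref{l-words}(a), applied with $x$ slightly less than
$x_*$, it is enough to check that $p_j<(x_*-1)/x_*^5$.

By \eqref{e-order}, we have $p_j\le\binom{j+3}5/j^5$ for $\ides$ (for both
$\sigma$ and $\sigma^r$) and for $\ipk$. For $\ilpk$, we have
$N_j^5p_j=4,36,168,552,1452$ for $j=2,\dots,6$. The following table completes
the proof of Theorem \ref{t-trans}.
\begin{center}\small
\begin{tabular}{c|cccc|ccccc}
&\multicolumn{4}{c|}{$\ides$ and $\ipk$}&\multicolumn{5}{c}{$\ilpk$}\\
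$\kappa$&$2$&$3$&$4$&$5$&$3/2$&$5/2$&$7/2$&$9/2$&$11/2$\\\hline
$p_j<$&.032&.025&.021&.0180&.017&.012&.011&.010&.010\\
$(x_*-1)/x_*^5>$&.075&.045&.027&.0186&.078&.058&.035&.022&.015
\end{tabular}
\end{center}

\section{Conclusion}

Theorem \ref{t-main} covers every single pattern of sufficiently large
length, for all $n$. Only finitely many patterns in Conjecture \ref{conj} are
shorter, and Theorems \ref{t-mono} and \ref{t-trans} cover each of them for
large $n$. We obtain the following.

\begin{cor}\label{c-finite}
Conjecture \ref{conj} holds for all but finitely many pairs $(\sigma,n)$.
\end{cor}

Zhuang noted asymptotic normality as an expected consequence of the
conjecture. It holds with no exceptions.

\begin{cor}\label{c-clt}
Fix a set $\Gamma$ that is as in Theorem \ref{t-main}(a) or that consists of
one monotone or transpositional pattern. As $n\to\infty$, the statistic $\st$
is asymptotically normal on $\Sn_n(\Gamma)$. Its mean and variance differ by
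$O(1)$ from those on $\Sn_n$.
\end{cor}

\begin{proof}
By real-rootedness, $\st$ is distributed as a sum of independent Bernoulli
variables, one with parameter $1/(1+|\zeta|)$ for each zero $\zeta$. Our
proofs place all but $O(1)$ of the zeros one in each gap between consecutive
test points, and these points come from
$\tau_j^*=\pi\cot(\pi(\kappa_j+\delta)/(n+1))$. The same is true for
$\Gamma=\emptyset$, with $\delta=0$. So the numbers of zeros of the two
polynomials in any interval differ by $O(1)$.

The mean and variance are the sums over the zeros of $1/(1+|\zeta|)$ and
$|\zeta|/(1+|\zeta|)^2$. Both functions have bounded variation, which gives
the last assertion. A positive proportion of the zeros lie in $[-2,-1/2]$, so
the variance tends to infinity. The central limit theorem then applies, as in
\cite{Be}.
\end{proof}

Two problems remain. The first is to remove the finite set of possible
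exceptions in Corollary \ref{c-finite}. We have not computed $m_0$ or the
lower bounds on $n$, and the values that our proofs would give are far too
large for a direct check of the remaining cases. The second is whether
$Q_{\sigma,n}(0,t)$ is real-rooted for every single pattern $\sigma$ of
length at least $3$. Theorem \ref{t-main} answers this affirmatively for all
but finitely many $\sigma$.

\end{document}
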